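# On Cauchy's theorem for polygonal numbers of mixed orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p_m(x)=(m-2)\binom x2+x$. Cauchy proved Fermat's polygonal number theorem by writing every natural number as a sum of four $m$-gonal numbers and a remainder between $0$ and $m-4$. We show that the four orders need not be equal. There is a $\delta>0$ such that, whenever $4\le m_1\le m_2\le m_3\le m_4\le(1+\delta)m_1$, every natural number has the form $p_{m_1}(x_1)+\cdots+p_{m_4}(x_4)+r$ with $x_i\ge0$ and $0\le r\le m_1-4$. For distinct orders $r\le m_1-5$ suffices. Hence, for all large $m$, every natural number equals $p_{m+1}(x_1)+\cdots+p_{2m}(x_m)$ with $x_k\le1$ for $k>4$. Z.-W. Sun conjectured this with $3$ in place of $4$. We also prove his conjecture for large $m$ and all $n$ outside a range $m^{2+\eta}<n<m^C$.

*Keywords:* polygonal numbers, quadratic polynomials, theta series, unipotent flows.

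*2020 Mathematics Subject Classification:* Primary 11E25; Secondary 11B13, 11D75, 11F37, 37A17.

## 1. Introduction

For an integer $m\ge3$, the $m$-gonal numbers are the values of
$$p_m(x)=(m-2)T(x)+x,\qquad T(x):=\frac{x(x-1)}2,$$
at $x\in\mathbb N=\{0,1,2,\ldots\}$. Fermat asserted that $m$ of them suffice to represent any natural number. This was proved by Lagrange for $m=4$, by Gauss for $m=3$, and by Cauchy for $m\ge5$. Their work gives more (see [D, Chapter I] and [N]): if $m\ge4$, then every $n\in\mathbb N$ has the form
$$n=p_m(x_1)+p_m(x_2)+p_m(x_3)+p_m(x_4)+r\qquad(x_i\in\mathbb N,\ 0\le r\le m-4).\tag{1.1}$$

Cauchy's method is to prescribe $\sum x_i^2$ and $\sum x_i$. These two numbers determine the sum in (1.1) only because the four orders coincide. A single order is also used in Legendre's refinement (see [N]), in the weighted versions of Meng and Sun [MS], and in the finiteness theorem of Kane and Liu [KL].

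Sun [S] made a systematic study of sums of mixed orders. With the indices restricted to $\mathbb N$, even an individual sum can be difficult; Cao et al. [C] recently settled one. Sun proposed the following statement for all orders at once.

**Sun's conjecture** ([S, Conjecture 1.5]). *If $m\ge3$ and $n\in\mathbb N$, then*
$$n=p_{m+1}(x_1)+p_{m+2}(x_2)+p_{m+3}(x_3)+r\qquad(x_i\in\mathbb N,\ 0\le r\le m-3)\tag{1.2}$$
*has a solution.*

For fixed orders and large $n$, such questions can be treated by modular forms, as in [DS]. The difficulty is to reach every $n$ uniformly in the orders. Our main theorem does this with four summands.

**Theorem 1.1.** (i) *There is a $\delta>0$ with the following property. If $4\le m_1\le m_2\le m_3\le m_4\le(1+\delta)m_1$, then every $n\in\mathbb N$ can be written as*
$$n=p_{m_1}(x_1)+p_{m_2}(x_2)+p_{m_3}(x_3)+p_{m_4}(x_4)+r\tag{1.3}$$
*with $x_i\in\mathbb N$ and $0\le r\le m_1-4$. If the four orders are distinct, one can take $r\le m_1-5$.*

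(ii) *For each $\Lambda\ge1$ there is a $C(\Lambda)$ such that, whenever $3\le m_1\le m_2\le m_3\le m_4\le\Lambda m_1$, every $n\in\mathbb N$ has the form (1.3) with $x_i\in\mathbb N$ and $0\le r\le C(\Lambda)m_1$.*

*Remark* 1.2. Both bounds in (i) are sharp. The number $n=m_1-1$ always needs $r\ge m_1-5$. For equal orders, $n=2m_1-1$ needs $r\ge m_1-4$.

With three summands we obtain the following result.

**Theorem 1.3.** *There are positive absolute constants $\eta,m_0,C$ such that (1.2) has a solution*

(i) *whenever $m\ge m_0$ and $0\le n\le m^{2+\eta}$;*

(ii) *whenever $m\ge4$ and $n\ge m^C$.*

Taking $m_i=m+i$ in Theorem 1.1(i), and using Theorem 1.3(ii) for the remaining $m$, we get the analogue of (1.1) for Sun's sum.

**Corollary 1.4.** *For all sufficiently large $m$, every $n\in\mathbb N$ can be written as*
$$p_{m+1}(x_1)+p_{m+2}(x_2)+\cdots+p_{2m}(x_m)$$
*with $x_1,\ldots,x_4\in\mathbb N$ and $x_5,\ldots,x_m\in\{0,1\}$. Only finitely many pairs $(m,n)$ with $m\ge4$ have no such representation.*

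*Remark* 1.5. Sun's conjecture asks in addition that $x_4\le1$. We do not prove this for $m^{2+\eta}<n<m^C$, nor for small $m$ and $n<m^C$. Our proofs give no numerical values for $\delta$ or $m_0$.

We now describe the method. After division by $m_1-2$, the sum in (1.3) behaves like a positive quadratic polynomial with real coefficients. The theorems of Bentkus and Götze [BG] and of Götze [G] on gaps between values of real forms need nine and five variables respectively. In four variables, square-root cancellation in each Weyl sum leaves an error as large as the main term. We obtain the missing cancellation by averaging along a unipotent flow, in the manner of Venkatesh [V], and applying Ratner's theorem [R].

The use of theta sums together with Ratner's theorem follows Marklof [M]; see also [KMW]. We also need an estimate for the large values of theta sums, which comes from Lemma 4.1. That lemma plays the role of the cusp estimates of Eskin, Margulis and Mozes [EMM]. Its proof is an elementary form of the linearization method of Dani and Margulis [DM].

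This argument fails when the ratios of the orders are very close to fractions of small height. There we combine Cauchy's idea of prescribing $\sum x_i$ with the bounds of Iwaniec [I] and Duke [Du], in the uniform form of Waibel [W]. Lemma 2.1 and Theorem 1.3(ii) are standard applications of those bounds.

We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $|E|$ for the Lebesgue measure of $E\subseteq\mathbb R$. Section 2 contains two lemmas in three variables, and Section 3 proves Theorem 1.3. Sections 4 and 5 treat real polynomials in four variables. Theorem 1.1 is proved in Section 6.

## 2. Two lemmas in three variables

Let $f$ be an integer-valued quadratic polynomial on $\mathbb Z^3$ with positive definite Hessian matrix. Let $\Delta$ be the determinant of this integral matrix. Write
$$f=f_0+v_1^2+v_2^2+v_3^2,$$
where $f_0\in\mathbb R$ and $v=(v_1,v_2,v_3)$ is a real affine map. For an integer $k>f_0$ put
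$$M=8\Delta(k-f_0),\qquad \sigma_p=\lim_{j\to\infty}p^j\,\mathrm{vol}\{y\in\mathbb Z_p^3:\ f(y)\equiv k\ (\mathrm{mod}\ p^j)\}.$$
Then $M$ is a positive integer. Write $M=M_1M_2$, where $M_2$ is the largest divisor of $M$ prime to $2\Delta$.

**Lemma 2.1.** *There is an absolute constant $C_1$ with the following property. Suppose that $M_2$ is not a square and that, for some $W\ge2\Delta$,*
$$\prod_{p\mid2\Delta}\sigma_p\ge W^{-1},\qquad M_1\le W,\qquad M\ge W^{C_1}.$$
*Then $f(y)=k$ for some $y\in\mathbb Z^3$ with $v_1(y),v_2(y),v_3(y)>0$.*

*Proof.* Fix a real polynomial $\varphi$ which has positive mean $c_0$ on the unit sphere, and is $\le0$ on the part of the sphere outside the open positive octant. On the sphere write $\varphi=c_0+P_1+\cdots+P_l$, with $P_j$ harmonic and homogeneous of degree $j$. Put $P_0=1$ and
$$\Theta_j(z)=\sum_{y\in\mathbb Z^3}P_j\big(\sqrt{8\Delta}\,v(y)\big)\,e\big(8\Delta(f(y)-f_0)z\big).$$
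These are theta series of a coset of an integral lattice. By [Sh73, Section 2], $\Theta_j$ is a modular form of weight $j+3/2$ on $\Gamma_1(N)$, where $N=(2\Delta)^4$. For $j\ge1$ it is a cusp form, which we call $g_j$.

Let $\mathcal E$ be the weighted mean of the theta series over the genus of the coset. By Siegel's formula for cosets (see [Sh04] and [KK]), $g_0=\Theta_0-\mathcal E$ is a cusp form, and the $M$th coefficient of $\mathcal E$ is $2\pi\Delta^{-1}M^{1/2}\prod_p\sigma_p$. For $p\nmid2\Delta$ we have $\sigma_p=1+(\frac{-M}p)p^{-1}$ if $p\nmid M$, and $\sigma_p\ge1-p^{-1}$ otherwise. By Siegel's lower bound for $L(1,\chi)$, this coefficient is
$$\gg_\varepsilon W^{-3}M^{1/2-\varepsilon}.\tag{2.1}$$

We claim that the Petersson norms satisfy $\|g_j\|\ll N^{O(1)}$. Distinct points of any coset in the genus are at distance at least $1$. So the $n$th coefficient $b_j(n)$ of $g_j$ is $O(n^{(j+3)/2})$.

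Choose representatives $\tau$ of $\Gamma_1(N)\backslash\mathrm{SL}_2(\mathbb Z)$ with bottom row $(c,d)=O(N^2)$. The function $(cz+d)^{-4j-6}g_j(\tau z)^4$ has period $N$ and vanishes at $i\infty$. On the segment $\mathrm{Im}\,z=1/2$, $|\mathrm{Re}\,z|\le N$ it is $\ll N^{O(1)}$, since $\mathrm{Im}\,\tau z\gg N^{-6}$ there. By Schwarz's lemma it is $\ll N^{O(1)}e^{-2\pi\,\mathrm{Im}\,z/N}$ for $\mathrm{Im}\,z\ge1/2$. The claim follows.

Let $g$ be a cusp form of weight $j+3/2$ and level $N$ with any character. If $j=0$, assume that $g$ is orthogonal to the unary theta series. Theorem 1 of [W] implies that the $M$th coefficient of $g$ is
$$\ll_{j,\varepsilon}\|g\|\,NM_1\,M^{j/2+13/28+\varepsilon}.$$
The unary theta series of level $N$ are supported on the integers $dy^2$ with $d\mid N$, and $M$ is not of this form. Decomposing $g_j$ orthogonally, we obtain
$$M^{-j/2}b_j(M)\ll_\varepsilon W^{O(1)}M^{13/28+\varepsilon}.$$
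Comparison with (2.1) shows that $\sum_{f(y)=k}\varphi(v(y)/|v(y)|)>0$ if $C_1$ is large enough. This proves the lemma. $\square$

For $f(y)=\sum_{i=1}^3p_{a_i+2}(y_i)$ we have $\Delta=a_1a_2a_3$ and $f_0\le0$. We take $v_i=\sqrt{a_i/2}\,(y_i-\frac12+\frac1{a_i})$, so that $v_i>0$ forces $y_i\in\mathbb N$. Note that
$$p_{a+2}(x)-p_{a+2}(x')=(x-x')\Big(\frac{a(x+x'-1)}2+1\Big).$$
Thus $p_{a+2}$ is an isometry of $\mathbb Z_p$ for odd $p\mid a$. If $a$ is odd, it maps each of $2\mathbb Z_2$ and $1+2\mathbb Z_2$ onto $\mathbb Z_2$, doubling distances. For this $f$ it follows that
$$\sigma_p=1\ \text{ for odd }p\mid\Delta,\qquad \sigma_2=1\ \text{ if some }a_i\text{ is odd}.\tag{2.2}$$

We also need the following consequence of [GF] and [DS], recorded in [BSR, Section 1.4]. There is an $\eta\in(0,1/2)$ such that, for $k\ge1$, every point of the unit sphere is within $O(k^{-\eta})$ of a point $X/|X|$ with $X\in\mathbb Z^3$ and $|X|^2=8k+3$. We fix this $\eta$.

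**Lemma 2.2.** *Consider a sequence of positive integers $a=a_1\le a_2\le a_3$ and $n$, and put $d=a_3-a$ and $k=\lfloor n/a\rfloor$. Suppose that along the sequence*
$$k\to\infty,\qquad dk\gg a,\qquad dk^{1-\eta}=o(a).$$
*Then eventually $n=\sum_{i=1}^3p_{a_i+2}(x_i)+r$ with $x_i\in\mathbb N$ and $0\le r\le a-3$.*

*Proof.* Let $k'\in\{k-1,k,k+1\}$ and $0\le\lambda\le1$. Approximate $(\sqrt{1-\lambda},0,\sqrt\lambda)$ as above, with $|X|^2=8k'+3$. The $X_i$ are odd, so we may write $|X_i|=2x_i-1$. Then $\sum T(x_i)=k'$ and
$$\sum_{i=1}^3p_{a_i+2}(x_i)=ak'+\lambda dk'+O(dk^{1-\eta})=ak'+\lambda dk'+o(a).$$
For some fixed $c\in(0,1/2]$ we thus get six sums, of the sizes $ak'+o(a)$ and $ak'+ca+o(a)$. The number $n$ lies between the least and the greatest of them. Consecutive ones differ by at most $(1-c)a+o(a)\le a-2$. $\square$

## 3. Proof of Theorem 1.3

For $k\in\mathbb N$, let $f^+(k)$ and $f^-(k)$ be the greatest and least values of
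$$T(z)-T(x)+x+y+z$$
over all $x,y,z\in\mathbb N$ with $T(x)+T(y)+T(z)=k$. Such triples exist by Gauss's theorem.

**Lemma 3.1.** *For all $k\in\mathbb N$ we have $f^+(k)\ge f^-(k+1)+2$.*

*Proof.* The triples $(1,1,1),(1,1,2),(1,2,2)$ give $f^+(k)\ge3,5,6$ for $k=0,1,2$. The triples $(2,0,0),(2,2,0),(3,0,0)$ give $f^-(k+1)\le1,3,0$. So let $k\ge3$, and take triples $1\le x\le y\le z$ for $k$ and $1\le x'\le y'\le z'$ for $k+1$.

*Case* 1. $k\le18$.

Each natural number up to $19$ is a sum of two triangular numbers, or exceeds such a sum by $1$. So we can arrange that $x,x'\le2$ and $z\ge3$. Then
$$f^+(k)\ge(x-T(x))+y+(z+T(z))\ge8,\qquad f^-(k+1)\le(x'+T(x'))+(2z'-T(z'))\le6.$$

*Case* 2. $k\ge19$.

Now $z,z'\ge5$. Also $x'\le z$, since $3T(x')\le k+1\le3T(z)+1$. Using $y\ge x$ and $y'\le z'$, we get
$$f^+(k)\ge3z+\frac{(z-x)(z+x-5)}2,\qquad f^-(k+1)\le3x'-\frac{(z'-x')(z'+x'-5)}2.$$
Each fraction is $0$ if its triple is constant, and is at least $2$ otherwise. The triples are not both constant, as $3$ cannot divide both $k$ and $k+1$. $\square$

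*Proof of Theorem 1.3.* (i) Suppose that there are counterexamples with $m\to\infty$ and $n\le m^{2+\eta}$. If $n\gg m^2$ along a subsequence, Lemma 2.2 with $a=m-1$ and $d=2$ gives a contradiction. So $n=o(m^2)$.

Say that $p_{m+1}(x)+p_{m+2}(y)+p_{m+3}(z)$ has level $k=T(x)+T(y)+T(z)$. This sum equals
$$mk+T(z)-T(x)+x+y+z.$$
For $k\le n/m+2$, all sums of level $k$ are $mk+o(m)$. By Lemma 3.1, the least sum of level $k+1$ exceeds the greatest sum of level $k$ by at most $m-2$. Hence one can pass from $0$ to beyond $n$ through such sums, in steps of at most $m-2$. This gives (1.2), a contradiction.

(ii) We apply Lemma 2.1 with $(a_1,a_2,a_3)=(m-1,m,m+1)$. Here $\Delta=m^3-m$ and
$$M=\Delta(8k+3m-12)+4(3m^2-1).$$
By (2.2), $\sigma_p=1$ for all $p\mid2\Delta$. Modulo an odd prime dividing $\Delta$ we have $M\equiv-4$ or $8$. So $M_1$ is a power of $2$.

We claim that there are two values $k=n-r$, with $0\le r\le\min(3,m-3)$, having the same $M_1\le8\Delta$. For $m=4$ and $m=5$ this is clear from $M=4(120k+47)$ and $M=16(60k+41)$. For $m\ge6$ we have four consecutive values of $k$. Either $\mathrm{ord}_2M$ is constant and less than $\mathrm{ord}_2(8\Delta)$, or it equals $\mathrm{ord}_2(8\Delta)$ for every second $k$. This proves the claim.

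The two values of $M_2$ are distinct, are at least $n-3$, and differ by at most $24\Delta$. If $n\ge m^C$ with $C$ large, one of them is therefore not a square. Lemma 2.1 with $W=8\Delta$ gives (1.2). $\square$

## 4. Two lemmas on rational approximation

Fix $\Lambda\ge1$ and $\gamma\in(0,1]$, and put $\kappa=\gamma/20$. In Sections 4 and 5 the implied constants may depend on $\Lambda$ and $\gamma$. Let $R\ge2$. We call $\alpha\in[1,\Lambda]$ *$R$-generic* if
$$\|q\alpha\|\ge R^{\gamma-2}\quad\text{for all integers }1\le q\le R^\gamma.$$
For real $\tau$ define
$$\rho(\tau)=\min_{(a,q)\in\mathbb Z^2\setminus\{0\}}\max\big(|q|/R,\ R|q\tau-a|\big).$$
By Minkowski's theorem, $1/R\le\rho(\tau)\le1$. If $\rho(\tau)\le s\le1$, there is a reduced fraction $a/q$ with $1\le q\le sR$ and $|q\tau-a|\le s/R$.

For $\alpha\in[1,\Lambda]$, $L\ge1$ and an integer $q\ge1$, we have
$$|\{t\in[-L,L]:\ \|q\alpha t\|\le s/R\}|\ll Ls/R.\tag{4.1}$$
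Summing over $q\le sR$ gives
$$|\{t\in[-L,L]:\ \rho(\alpha t)\le s\}|\ll Ls^2.\tag{4.2}$$
The next lemma saves a power of $s$ when two such conditions are imposed.

**Lemma 4.1.** *Let $\alpha$ be $R$-generic, $L\ge1$ and $1/R\le s\le1$. Then*
$$|\{t:\ s/R<|t|\le L,\ \rho(t)\le s,\ \rho(\alpha t)\le s\}|\ll L^2s^{2+\kappa}.$$

*Proof.* Put $U=s^{-\kappa}$, $Q=sR$ and $\lambda=(\Lambda+1)U/R^2$. By (4.2) we may assume that $U$ is large and $L\le U$. Note that
$$U^{20}\le R^\gamma,\qquad \lambda Q^2\ll Us^2\le U^{-39}.\tag{4.3}$$

Let $S$ be the set of nonzero reduced fractions $x=a/q\in[-2L,2L]$ with $Q/U<q\le Q$ that have a *partner*. By this we mean a reduced fraction $y=b/r$ with $Q/U<r\le Q$ and $|\alpha x-y|\le\lambda$.

For $t$ in the set of the lemma, approximate $t$ and $\alpha t$ by reduced fractions as above. By (4.1), those $t$ for which one of the two denominators is at most $Q/U$ have measure $O(Ls^2/U)$. Every other $t$ lies within $U/R^2$ of a point of $S$. It thus suffices to prove that
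$$\#S\ll LQ^2/U^2.\tag{4.4}$$

If $Q\le U$, then $S$ is empty. Otherwise a point of $S$ would give $0<|ar|\le2U^3$ and $\|ar\alpha\|\le\lambda Q^2\ll U^3R^{-2}$, contrary to genericity. So assume that $Q>U$.

Distinct points of $S$ are at least $Q^{-2}$ apart. Call $x_1\in S$ *good* if the next two points $x_2<x_3$ of $S$ exist and $x_3-x_1\le U^2/Q^2$. Only $O(LQ^2/U^2)$ points are not good. We show that each good point lies in an interval $J\subseteq[-2L,2L]$ with
$$\#(S\cap J)\ll U^{-2}Q^2|J|.\tag{4.5}$$
A finite family of intervals has a subfamily with the same union that covers no point more than twice. Hence (4.5) implies (4.4).

(a) Let $x_1$ be good. Write $x_i=a_i/q_i$, with partners $y_i=b_i/r_i$, for $i=1,2,3$. By (4.3), the $y_i$ are distinct and lie within $O(U^2/Q^2)$ of each other. Put $v_i=(a_i,q_i)$ and $w_i=(b_i,r_i)$, and let $[\,\cdot,\cdot\,]$ denote the determinant. For $i\ne j$, both $[v_i,v_j]$ and $[w_i,w_j]$ are nonzero integers of size $O(U^2)$.

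Let $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be the integral matrix of the linear map
$$v\mapsto[v,v_2][v_1,v_3][w_3,w_2]\,w_1+[v_1,v][v_3,v_2][w_1,w_3]\,w_2.$$
Since $[w_3,w_2]w_1+[w_1,w_3]w_2=[w_1,w_2]w_3$, this map sends $v_i$ to $\mu_iw_i$ with $0<|\mu_i|\ll U^6$. Its determinant is $\mu_1\mu_2[w_1,w_2]/[v_1,v_2]$, which is a product of six of the brackets. So $0<|AD-BC|\ll U^{12}$. Put
$$P(x)=Ax+B-\alpha x(Cx+D),\qquad N(x)=\max\big(Q^2|P(x)|,\ |P'(x)|,\ Q^{-2}|P''|\big).$$
We have $Cx_i+D=\mu_ir_i/q_i\ll U^7$, and so
$$P(x_i)=(Cx_i+D)(y_i-\alpha x_i)\ll U^7\lambda.$$
Newton's interpolation formula now gives $N(x_1)\ll U^9\lambda Q^2\ll U^{-30}$.

Let $J$ be the largest subinterval of $[-2L,2L]$ that contains $x_1$ and on which $N\le1/2$.

(b) We show that $P$ is very small on $S\cap J$. With $z=Cx+D$ we have
$$\alpha z^2=AD-BC-zP'(x)+CP(x),\qquad C=-P''/(2\alpha).$$
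Hence $z\ll U^6$ on $J$. Let $x=a/q\in S\cap J$ have partner $y=b/r$. The integer
$$(Aa+Bq)r-(Ca+Dq)b=qr\big(P(x)+z(\alpha x-y)\big)$$
has absolute value at most $1/2+O(U^6\lambda Q^2)<1$, so it is zero. Therefore
$$P(x)\ll U^6\lambda\qquad(x\in S\cap J).\tag{4.6}$$

(c) Put $P_J=\max_J|P|$. We claim that
$$Q^2|J|\ge U^2,\qquad U^6\lambda/P_J\ll U^{-13}.\tag{4.7}$$

Suppose that $J\ne[-2L,2L]$. Then $N=1/2$ at an endpoint of $J$. Taylor's formula gives $N(x)\ll U^{-30}(1+Q^2|x-x_1|)^2$, so $Q^2|J|\gg U^{15}$. By Markov's inequality, $N\ll Q^2P_J$ on $J$. Thus $P_J\gg Q^{-2}$, and (4.7) follows from (4.3).

Suppose that $J=[-2L,2L]$. Then $Q^2|J|\ge U^2$ and $P_J\gg\max(|B|,|C|,|A-\alpha D|)$. If $B=C=0$, then $0<|D|\ll U^{12}$, so $|A-\alpha D|\ge R^{\gamma-2}$ by genericity. In any case $P_J\gg R^{\gamma-2}$, and (4.7) again follows from (4.3).

Finally, $P$ has degree at most $2$. So $\{x\in J:|P(x)|\le\varepsilon\}$ consists of at most two intervals, each of length $O(|J|\sqrt{\varepsilon/P_J})$. To see the bound, interpolate $P$ at the ends and the midpoint of such an interval. By (4.6) and (4.7),
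$$\#(S\cap J)\ll U^{-6}Q^2|J|+1\ll U^{-2}Q^2|J|.$$
This is (4.5). $\square$

**Lemma 4.2.** *Let $\alpha_1=1$ and $\alpha_2,\alpha_3,\alpha_4\in[1,\Lambda]$, and suppose that some $\alpha_i$ is $R$-generic. Put $\Phi(t)=\prod_{i=1}^4\rho(\alpha_it)^{-1/2}$. If $B,L\ge1$ and $E\subseteq\{t:B/R^2<|t|\le L\}$ is measurable, then*
$$\int_E\Phi(t)\,dt\ll B^{-1/4}+L^2|E|^{\kappa/16}.$$

*Proof.* For $s=2^{-j}\in[1/R,1]$ put $E_s=\{t\in E:\ s/2<\max_i\rho(\alpha_it)\le s\}$. On $E_s$ we have $\Phi(t)\ll s^{-1/2}\sum_i\rho(\alpha_it)^{-3/2}$. If $L'\ge1$ and $E'\subseteq E_s\cap[-L',L']$, then (4.2) gives
$$\int_{E'}\Phi\ll s^{-1/2}\int_0^\infty\min\big(|E'|,L'y^{-4/3}\big)\,dy\ll s^{-1/2}L'^{3/4}|E'|^{1/4}.$$

The part of $E_s$ with $|t|\le s/R$ is empty unless $sR>B$. Taking $L'=1$, we see that it contributes $O((sR)^{-1/4})$.

By Lemma 4.1, the rest of $E_s$ has measure
$$\ll|E|^{\kappa/4}(L^2s^{2+\kappa})^{1-\kappa/4}\le|E|^{\kappa/4}L^2s^{2+\kappa/4}.$$
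It contributes $O(L^2|E|^{\kappa/16}s^{\kappa/16})$. Summing over $s$ completes the proof. $\square$

## 5. An auxiliary theorem in four variables

We recall some facts from [CM, Theorem 1.1 and Section 2]. Let $G=\widetilde{\mathrm{SL}}_2(\mathbb R)\ltimes\mathbb H$, where $\mathbb H$ is the three-dimensional Heisenberg group. Put
$$n(x,\beta)=\big(\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right);(\beta,0),0\big),\qquad a_R=\big(\left(\begin{smallmatrix}1/R&0\\0&R\end{smallmatrix}\right);0,0\big).$$
The map $n:\mathbb R^2\to G$ is a homomorphism, and $n(x,\beta)a_R=a_R\,n(R^2x,R\beta)$.

There is a lattice $\Gamma<G$ with the following two properties. The natural map $\Gamma\backslash G\to\mathrm{PSL}_2(\mathbb Z)\backslash\mathrm{PSL}_2(\mathbb R)$ is well defined and proper. For each Schwartz function $w$ there is a continuous function $\Theta_w$ on $\Gamma\backslash G$ such that
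$$\sum_{j\in\mathbb Z}w(j/R)\,e\big(\tfrac12xj^2+\beta j\big)=R^{1/2}\,\Theta_w\big(\Gamma n(x,\beta)a_R\big).\tag{5.1}$$

We use Ratner's theorem [R] in the following form. On a quotient of a Lie group by a lattice, an ergodic invariant probability measure for an Ad-unipotent flow is homogeneous. That is, it is invariant under a closed subgroup containing the flow, and is carried by one orbit of that subgroup.

**Lemma 5.1.** *Let $\alpha_1^*,\ldots,\alpha_4^*>0$ and $u_s=(n(\alpha_i^*s,0))_{i=1}^4\in G^4$. Let $\nu$ be a $u_s$-invariant probability measure on $(\Gamma\backslash G)^4$ whose four projections to $\mathrm{PSL}_2(\mathbb Z)\backslash\mathrm{PSL}_2(\mathbb R)$ are Haar measure. Then, for every bounded continuous $\varphi$,*
$$\lim_{\ell\to\infty}\int\Big|\frac1\ell\int_0^\ell e(-s)\varphi(\xi u_s)\,ds\Big|\,d\nu(\xi)=0.$$

*Proof.* Haar measure is ergodic for the horocycle flow, so almost every ergodic component of $\nu$ has the same four projections. By bounded convergence we may assume that $\nu$ is ergodic. By the mean ergodic theorem, it suffices to show that no nonzero $\psi\in L^2(\nu)$ satisfies $\psi(\xi u_s)=e(s)\psi(\xi)$ for all $s$.

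Write the Lie algebra of $G^4$ as $\mathfrak s\ltimes\mathfrak n$ with $\mathfrak s=\mathfrak{sl}_2(\mathbb R)^4$. As an $\mathfrak s$-module, $\mathfrak n=V\oplus\mathfrak z$, where $V=(\mathbb R^2)^4$ and $\mathfrak z=[\mathfrak n,\mathfrak n]$ is central. Let $X\in\mathfrak s$ generate $u_s$, and let $\mathfrak l\ni X$ be the Lie algebra of the subgroup given by Ratner's theorem. We claim that $[Y,X]=2X$ for some $Y\in\mathfrak l$.

Since the projections of $\nu$ are Haar measure, $\mathfrak l$ maps onto each factor $\mathfrak{sl}_2(\mathbb R)$. Its image in $\mathfrak s$ is therefore semisimple. By the Jacobson–Morozov theorem, this image contains a subalgebra $\mathfrak a\cong\mathfrak{sl}_2(\mathbb R)$ with $X\in\mathfrak a$. By Levi's theorem $\mathfrak a$ lifts to $\mathfrak l$. By Malcev's theorem the lift is $\mathrm{Ad}(g)\mathfrak a$ for some $g\in\exp\mathfrak n$.

Let $v$ be the image of $\log g$ in $V$, and let $V_1$ be the image of $\mathfrak l\cap\mathfrak n$ in $V$. Then $V_1$ is an $\mathfrak a$-submodule. Also $Xv\in V_1$, because $\mathrm{Ad}(g)X-X\in\mathfrak l\cap\mathfrak n$. Using an $\mathfrak a$-stable complement of $V_1$, write $v=v_1+v_2$ with $v_1\in V_1$ and $Xv_2=0$.

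Choose $g_1\in\exp(\mathfrak l\cap\mathfrak n)$ above $v_1$. Then $g_1^{-1}g\in\exp(v_2+\mathfrak z)$ centralizes $X$. So $\mathrm{Ad}(g_1^{-1}g)\mathfrak a$ is a copy of $\mathfrak{sl}_2(\mathbb R)$ in $\mathfrak l$ that contains $X$. This proves the claim.

The group $\exp(\tau Y)$ acts unitarily and continuously on $L^2(\nu)$. For $\tau\ne0$ it takes $\psi$ to an eigenfunction of $u_s$ with a different frequency, which is orthogonal to $\psi$. Letting $\tau\to0$ gives $\psi=0$. $\square$

**Theorem 5.2.** *Consider a sequence of real numbers $R\to\infty$, $\alpha_i\in[1,\Lambda]$ and $\beta_i\in[-\Lambda,\Lambda]$ $(1\le i\le4)$, with $\alpha_1=1$. Suppose that in each term some $\alpha_i$ is $R$-generic. Then, for each fixed $\varepsilon>0$, there are eventually positive integers $x_i$ with*
$$-\varepsilon<\sum_{i=1}^4\big(\tfrac12\alpha_ix_i^2+\beta_ix_i\big)-R^2<0.$$

*Proof.* It suffices to find such integers along a subsequence of any given subsequence. So we may assume that $\alpha_i\to\alpha_i^*$.

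Fix a smooth $w\ge0$ with compact support in $(0,\infty)$, positive at $(2/\sum\alpha_i^*)^{1/2}$. Fix a smooth $h\ge0$ with compact support in $(-\varepsilon,0)$ and integral $1$. Put $\phi_i(x)=\frac12\alpha_ix^2+\beta_ix$ and
$$\theta_i(t)=\sum_{x\in\mathbb Z}w(x/R)\,e(t\phi_i(x)),\qquad \Psi(t)=R^{-2}\prod_{i=1}^4\theta_i(t).$$
By Fourier inversion,
$$I:=R^{-2}\sum_{x\in\mathbb Z^4}h\Big(\sum_i\phi_i(x_i)-R^2\Big)\prod_iw(x_i/R)=\int_{\mathbb R}\hat h(t)\,e(-tR^2)\,\Psi(t)\,dt.$$
We show that $I$ tends to a positive limit.

(a) Fix $B\ge1$. By Riemann sums, the part of the integral with $|t|\le B/R^2$ tends to
$$\int_{-B}^Be(-\tau)\prod_{i=1}^4\Big(\int w(y)\,e(\tfrac12\tau\alpha_i^*y^2)\,dy\Big)d\tau.$$
The integrand is a Schwartz function. As $B\to\infty$, the integral tends to the density at $1$ of the image of the measure $\prod w(y_i)\,dy$ under $y\mapsto\frac12\sum\alpha_i^*y_i^2$. This density is positive.

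(b) Weyl differencing and Poisson summation give
$$|\theta_i(t)|^2\ll R\sum_{|q|\ll R}\ \sum_{a\in\mathbb Z}\big(1+R|q\alpha_it-a|\big)^{-2}\ll\frac R{\rho(\alpha_it)}.$$
The last step holds because the unimodular lattice $\{(q/R,R(q\alpha_it-a))\}$ has $O(1/\rho(\alpha_it))$ points in any unit square. Thus $\Psi\ll\Phi$.

Let $L,Y\ge1$. Since $\hat h(t)\ll(1+|t|)^{-4}$, Lemma 4.2 applied to dyadic ranges shows that $|t|>L$ contributes $O(1/L)$. By (4.2), the set where $|t|\le L$ and $|\Psi(t)|>Y$ has measure $O(L/Y)$. Put $\Psi_Y=\Psi/\max(1,|\Psi|/Y)$. By Lemma 4.2 again, the part of $I$ with $|t|>B/R^2$ equals
$$\int_{-L}^L\hat h(t)\,e(-tR^2)\,\Psi_Y(t)\,dt+O\big(B^{-1/4}+L^{-1}+L^3Y^{-\kappa/16}+BYR^{-2}\big).\tag{5.2}$$

(c) We show that the integral in (5.2) tends to $0$ for fixed $L$ and $Y$. Put
$$\xi_t=\big(\Gamma n(\alpha_it,\beta_it)a_R\big)_{i=1}^4.$$
By (5.1), $\Psi_Y(t)=\varphi(\xi_t)$ for a bounded continuous $\varphi$ that depends only on $w$ and $Y$.

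Let $\nu_R$ be the distribution of $\xi_t$ for $t$ uniform in $[-L,L]$. Expanding horocycle arcs equidistribute (see [St]), so the four projections of $\nu_R$ tend to Haar measure. In particular the $\nu_R$ are tight. Every subsequence thus has a further subsequence tending to a probability measure $\nu$, and it is enough to work along the latter. We have
$$\xi_{t+s/R^2}=\xi_t\cdot\big(n(\alpha_is,\beta_is/R)\big)_{i=1}^4.$$
The last factor tends to $u_s$, uniformly for bounded $s$. Hence $\nu$ is $u_s$-invariant.

Fix $\ell>0$, replace $t$ by $t+s/R^2$, and average over $0\le s\le\ell$. By tightness and the continuity of $\varphi$, the integral in (5.2) equals
$$\int_{-L}^L\hat h(t)\,e(-tR^2)\Big(\frac1\ell\int_0^\ell e(-s)\varphi(\xi_tu_s)\,ds\Big)dt+o(1).$$
The upper limit of its absolute value is at most $2L$ times the integral in Lemma 5.1. That integral tends to $0$ as $\ell\to\infty$, which proves (c).

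Now let $R\to\infty$, then $Y\to\infty$, and finally $L,B\to\infty$. It follows that $I$ tends to the positive density found in (a). $\square$

## 6. Proof of Theorem 1.1

The first lemma treats very large $n$.

**Lemma 6.1.** *There is an absolute constant $C_2\ge1$ with the following property. If $b\ge2$, $1\le a_1,a_2,a_3\le b$ and $n\ge b^{C_2}$, then $n=\sum_{i=1}^3p_{a_i+2}(x_i)+r$ with $x_i\in\mathbb N$ and $0\le r\le C_2\sqrt b$.*

*Proof.* Let $f(y)=\sum p_{a_i+2}(y_i)$, so that $2f$ has integer coefficients. At $(0,0,0)$ and $(1,0,0)$ its derivative in $y_1$ equals $2-a_1$ and $2+a_1$ respectively. At one of these points, say $y^\circ$, the derivative has $2$-adic order at most $2$. Hensel's lemma gives $\sigma_2\gg1$ whenever $k\equiv f(y^\circ)\pmod{32}$. By (2.2), $\sigma_p=1$ for odd $p\mid\Delta$.

Consider the $k\equiv f(y^\circ)\pmod{32}$ in $[n-C_2\sqrt b,\,n]$, and let $j$ be their number. Their values of $M$ form a progression with difference $256\Delta$. For $p\mid2\Delta$, the inequality $\mathrm{ord}_pM\ge\mathrm{ord}_p(256\Delta)+2$ holds for at most $j/p^2+1$ of them. As $\sum_pp^{-2}<1/2$, at least $j/2-\omega(2\Delta)$ of them have $M_1\le512\Delta^2$.

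If $M_2$ is a square, then $M=dy^2$ with $d\mid2\Delta$. For large $C_2$ the progression is shorter than $\sqrt M$, so each $d$ accounts for at most one term. Since $2\Delta$ has $O(\sqrt b)$ divisors, some $k$ satisfies all the hypotheses of Lemma 2.1 when $C_2$ is large. $\square$

The next lemma replaces Cauchy's lemma. Let $A_1,\ldots,A_4$ be positive integers with greatest common divisor $1$ and maximum $A$. Put
$$K(x)=\sum_{i=1}^4A_iT(x_i),\qquad S=\sum_{i=1}^4A_i^{-1},\qquad k'=8k+\sum_{i=1}^4A_i.$$
Thus $K(x)=k$ means that $\sum A_i(2x_i-1)^2=k'$. For real $k\ge0$ define
$$x_i^*(k)=\frac12+\frac{\sqrt{k'/S}}{2A_i},\qquad s^*=\sum_ix_i^*(k)=2+\frac{\sqrt{k'S}}2.$$
Expanding the squares shows that $K(x)=k$ implies
$$\sum_iA_i\big(x_i-x_i^*(k)\big)^2=\sqrt{k'/S}\,\Big(s^*-\sum_ix_i\Big).\tag{6.1}$$
Call an integer $k$ *admissible* if, for every odd prime $p$, the congruence $\sum A_iX_i^2\equiv k'\pmod p$ has a solution with $p\nmid A_jX_j$ for some $j$.

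**Lemma 6.2.** (i) *Every interval of length $C_3A^{3/4}$ contains an admissible integer, where $C_3$ is an absolute constant.*

(ii) *For each $\zeta\in(0,1/4)$ there is a $\gamma_0>0$ with the following property. If $k$ is admissible and large in terms of $\zeta$, and $A\le k^{\gamma_0}$, then $K(x)=k$ for some $x\in\mathbb Z^4$ with $0\le s^*-\sum x_i\le2k^\zeta$.*

*Proof.* (i) An odd prime dividing at most one $A_i$ imposes no condition. Let $q_2$ and $q_3$ be the products of the odd primes dividing exactly two and exactly three of the $A_i$. Then $q_2\le A^2$ and $q_3\le A^{4/3}$.

It suffices that $k'$ be prime to $q=q_2q_3$ and that $(\frac{k'}p)$ have a prescribed value for each $p\mid q_3$. By Möbius inversion and the Pólya–Vinogradov inequality, the number of such $k$ in an interval of length $\ell$ is
$$2^{-\omega(q_3)}\ell\prod_{p\mid q}(1-p^{-1})+O\big(2^{\omega(q)}\sqrt{q_3}\log2q_3\big).$$
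The main term is $\gg_\varepsilon\ell A^{-\varepsilon}$ and the error is $O_\varepsilon(A^{2/3+\varepsilon})$. This proves (i).

(ii) Put $\Pi=A_1A_2A_3A_4$. For $s\in\mathbb Z$, we apply Lemma 2.1 to the restriction of $K$ to $\{x\in\mathbb Z^4:\sum x_i=s\}$. For this polynomial $\Delta=\Pi S$ and
$$M=M(s)=\Delta k'-\Pi(2s-4)^2=4\Pi\big((s^*-2)^2-(s-2)^2\big).$$

Let $p\mid2\Delta$. We first find $x^{(p)}\in\mathbb Z_p^4$ with $K(x^{(p)})=k$, and indices $i\ne l$, such that
$$\mathrm{ord}_p\big(A_i(2x_i^{(p)}-1)-A_l(2x_l^{(p)}-1)\big)\le\mathrm{ord}_p(2pA_i).\tag{6.2}$$
For odd $p$, start with a solution modulo $p$ for which $p\nmid A_j(2x_j-1)$. For $p=2$, start with any point and take $j$ with $A_j$ odd. Choose distinct $i,l\ne j$. Replacing $x_i$ by $x_i+p$ if necessary, we get (6.2). Then solve $K(x)=k$ for $x_j$, using Hensel's lemma for odd $p$ and $T(\mathbb Z_2)=\mathbb Z_2$ for $p=2$.

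Put $q=(2\Delta\Pi)^5$ and $e_p=\mathrm{ord}_pq$. Choose $s_0$ with $s_0\equiv\sum_ix_i^{(p)}\pmod{p^{e_p}}$ for all $p\mid2\Delta$. The expression in (6.2) is the derivative of $2K$ along a primitive vector parallel to the hyperplane $\sum x_i=s$. Its $p$-adic order is less than $e_p/2$. Hensel's lemma therefore gives
$$\prod_{p\mid2\Delta}\sigma_p\ge\frac1{2q^2}\qquad\text{for all }s\equiv s_0\ (\mathrm{mod}\ q).$$

The polynomial $j\mapsto M(s_0+qj)$ has integer coefficients and second difference $-8\Pi q^2$. So, for each $p\mid2\Delta$, some $j\in\{0,1,2\}$ gives $\mathrm{ord}_pM\le\mathrm{ord}_p(8\Pi q^2)$. By the Chinese remainder theorem, the class $s_0\bmod q$ contains a class modulo $q'=16\Delta\Pi q^3$ on which $M_1\le W:=8\Pi q^2$. Both $q'$ and $W$ are at most $(2A)^{O(1)}$.

If $\gamma_0$ is small, the interval $[s^*-2k^\zeta,\,s^*-k^\zeta]$ contains at least $k^{\zeta/2}$ members of this class. All of them have $M\ge k^\zeta\ge W^{C_1}$. If $M_2$ is a square, then
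$$dy^2+\Pi(2s-4)^2=\Delta k'$$
for some $d\mid2\Delta$ and $y\in\mathbb Z$. By the divisor bound in imaginary quadratic fields, this happens for only $O_\varepsilon(k^\varepsilon)$ values of $s$. So Lemma 2.1 applies to at least one $s$ in the interval. $\square$

The last lemma treats small $n$. For integers $a=a_1\le a_2\le a_3\le a_4$, let $h^+(k)$ and $h^-(k)$ be the greatest and least values of
$$\sum_{i=1}^4\big((a_i-a)T(x_i)+x_i\big)$$
over all $x\in\mathbb N^4$ with $\sum T(x_i)=k$.

**Lemma 6.3.** *For all $k\in\mathbb N$ we have $h^+(k)\ge h^-(k+1)+1$. If the $a_i$ are distinct, then $h^+(k)\ge h^-(k+1)+2$.*

*Proof.* For $k=0$ use $(1,1,1,1)$ and $(2,0,0,0)$. So let $k\ge1$.

Choose $x'\in\mathbb N^4$ with $\sum T(x_i')=k+1$ and with $s'=\sum x_i'$ minimal. Apply (1.1) to the number $b(k+1)+s'-1$ and the order $b+2$, where $b$ is very large in terms of $k$. By the minimality of $s'$, the resulting $x$ has $\sum T(x_i)=k$. Since $r\le b-2$, it also has $s=\sum x_i\ge s'+1$.

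Arrange $x$ in nondecreasing order and $x'$ in nonincreasing order. For $j=2,3,4$ put $\tau_j=\sum_{i\ge j}T(x_i)$ and $\tau_j'=\sum_{i\ge j}T(x_i')$. Then $\tau_j\ge(5-j)k/4$ and $\tau_j'\le(5-j)(k+1)/4$. As these are integers, $\tau_j'\le\tau_j$. Hence
$$h^+(k)-h^-(k+1)\ge s-s'+\sum_{j=2}^4(a_j-a_{j-1})(\tau_j-\tau_j')\ge1.$$

Suppose that the $a_i$ are distinct and that the difference on the left equals $1$. Then $T(x_i)=T(x_i')$ for $i\ge2$, and $T(x_1')=T(x_1)+1$. The last equation forces $T(x_1)=0$ and $T(x_1')=1$. By the opposite orderings, and since $k\ge1$, all the other values of $T$ equal $1$. Then $s\le7<8=s'$, a contradiction. $\square$

*Proof of Theorem 1.1.* We prove the two parts together. If (i) fails, there is a sequence of counterexamples with $m_4/m_1\to1$. If (ii) fails, there is a sequence with $m_4/m_1$ bounded in which the least possible $r$ satisfies $r/m_1\to\infty$. We pass to subsequences freely. Put
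$$a_i=m_i-2,\quad a=a_1,\quad d=a_4-a,\quad \alpha_i=a_i/a,\quad R=\sqrt{n/a},\quad F(x)=\sum_{i=1}^4p_{m_i}(x_i).$$
Fix $\Lambda\ge2$ with all $\alpha_i\le\Lambda$. In part (i) we have $d\ge1$ by (1.1), so $a\to\infty$ and $d=o(a)$.

We first show that $dR^2\gg a$ in part (i). Suppose instead that $dR^2=o(a)$. For $k\le R^2+1$, the values of $F$ with $\sum T(x_i)=k$ then lie in $[ak,\,ak+o(a)]$. By Lemma 6.3, one can pass from $0$ to beyond $n$ through values of $F$ in steps of at most $a-1$. If the orders are distinct, the steps are at most $a-2$. This gives the required representation, a contradiction.

It follows that $R\to\infty$ in part (i). The same holds in part (ii), since $r\le n$. Moreover, there is a $g\in[1/2,R]$ such that
$$F(\mathbb N^4)\cap[n-ga,\,n]=\emptyset,\tag{6.3}$$
with $g=1/2$ in part (i) and $g\to\infty$ in part (ii).

In both parts $g\sqrt a\to\infty$. Hence Lemma 6.1 and (6.3) give $n<(\Lambda a)^{C_2}$, and so eventually
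$$a\ge R^{1/C_2}.\tag{6.4}$$
Put $\zeta=1/(12C_2)$, take $\gamma_0$ from Lemma 6.2(ii), and let $\gamma=\min(\eta,\gamma_0/2,1/4)$.

*Case* 1. Some $\alpha_i$ is $R$-generic.

We have $F(x)/a=\sum(\frac12\alpha_ix_i^2+\beta_ix_i)$ with $\beta_i=(2-a_i)/(2a)$. Theorem 5.2 with $\varepsilon=1/2$ contradicts (6.3).

In the remaining cases no $\alpha_i$ is $R$-generic. Then there are positive integers $A_1=H,A_2,A_3,A_4$, with greatest common divisor $1$, such that
$$H\le R^{3\gamma},\qquad|\alpha_i-A_i/H|<R^{\gamma-2}.\tag{6.5}$$

*Case* 2. We are in part (i), and all the $A_i$ are equal.

Here $d<aR^{\gamma-2}$. With $k=\lfloor R^2\rfloor$ we have $dk\gg a$ and $dk^{1-\eta}\le aR^{\gamma-2\eta}=o(a)$. Take $x_3=0$ and apply Lemma 2.2 to $a_1,a_2,a_4$. This gives (1.3) with $r\le a-3=m_1-5$, a contradiction.

*Case* 3. We are in part (ii), or the $A_i$ are not all equal.

In part (i) we now have $H\to\infty$, because $A_i/H\to1$ for all $i$. So $gH^{1/4}\to\infty$ in both parts. Put $t=a/H$ and $e_i=a_i-tA_i$. By (6.5), $|e_i|<aR^{\gamma-2}$. We have
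$$F(x)=tK(x)+E(x),\qquad E(x)=\sum_{i=1}^4\big(x_i+e_iT(x_i)\big).$$
Let $x^\circ=x^*(HR^2)$. Since $A_i\asymp H$, we have $x_i^\circ\asymp R$ and $E(x^\circ)\ll R+aR^\gamma$.

The condition
$$n-\tfrac23ga\le tk+E(x^\circ)\le n-\tfrac13ga\tag{6.6}$$
confines $k$ to an interval of length $gH/3$. By Lemma 6.2(i), it holds for some admissible $k$. Since $n/t=HR^2$, we get $k=HR^2+O(HR)$, and hence $x^*(k)=x^\circ+O(1)$. Eventually $k\le R^3$ and $\max A_i\le k^{\gamma_0}$.

Take $x\in\mathbb Z^4$ from Lemma 6.2(ii). By (6.4), $k^\zeta\le R^{1/(4C_2)}=o(a)$, so
$$\sum_ix_i=\sum_ix_i^\circ+o(a).$$
By (6.1), $x=x^\circ+O(\sqrt{Rk^\zeta})=x^\circ+O(R^{5/8})$. In particular $x\in\mathbb N^4$, and
$$\sum_ie_i\big(T(x_i)-T(x_i^\circ)\big)\ll aR^{\gamma-2}R^{13/8}=o(a).$$
Thus $F(x)=tk+E(x^\circ)+o(a)$. By (6.6), this contradicts (6.3).

All cases lead to a contradiction, and Theorem 1.1 is proved. $\square$
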